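\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\TTor}{\operatorname{\widehat{Tor}}\nolimits}
\newcommand{\Ho}{\operatorname{H}\nolimits}
\newcommand{\cx}{\operatorname{cx}\nolimits}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bz}{\mathfrak{b}}
\newcommand{\pr}{\mathfrak{p}}
\newcommand{\qr}{\mathfrak{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
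\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Gaps in homology]{Gaps in homology over Artinian complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the patterns in which $\Tor$ and $\Ext$ can vanish
over Artinian complete intersections. In particular, $\Tor$ need not
be rigid over such a ring: it may vanish in every odd degree and in no
even degree. In every positive dimension we also construct a complete
intersection domain, and two maximal Cohen-Macaulay modules whose
tensor product is maximal Cohen-Macaulay although none of their $\Tor$
modules vanish.
\end{abstract}

\maketitle

\section{Introduction}

Over a local complete intersection, the vanishing of sufficiently many
consecutive modules $\Tor_i(M,N)$ forces the vanishing of all the
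later ones. Murthy showed in \cite{Murthy} that one more than the
codimension is enough. In degrees above the dimension of the ring,
Jorgensen replaced the codimension by the complexity $\cx N$ (see
\cite{Jorgensen}), and Bergh extended results of this kind to modules
with reducible complexity in \cite{Bergh}. When $M$ has finite length,
$\cx N$ consecutive degrees suffice, see \cite{BerghJorgensen}.

The standard examples in which a long interval is needed use two
modules supported on different components of a ring such as
$k[[x_1, \dots, x_c,y_1, \dots, y_c]]/(x_1y_1, \dots, x_cy_c)$.
Nothing of the sort is available over an Artinian ring or a domain,
and there the known results point towards rigidity. A single vanishing
$\Tor$ is enough over the group algebra of an abelian $p$-group. Over
a hypersurface containing a field, it is enough when one of the
modules has finite length, or when the ring is a one-dimensional
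domain (see \cite{HunekeWiegand} and \cite{Dao}). Huneke and Wiegand
also proved that if the tensor product of two nonzero modules over a
hypersurface domain is maximal Cohen-Macaulay, then all the higher
$\Tor$ modules vanish. Whether this extends to all complete
intersection domains has been studied in \cite{HJW}, \cite{CIPW} and
\cite{CelikbasWiegand}, with positive answers under additional
hypotheses.

We show that it does not, in any positive dimension, even when the
singularity is isolated (Corollary \ref{cor4.4}). We also show that
rigidity fails over Artinian complete intersections, and determine
exactly how. The interval of length $\cx N$ cannot be shortened for
any value $\cx N \geq 2$ (Theorem \ref{thm4.1}). Every finite sequence
of nonnegative integers is the sequence of lengths of
$\Tor_1, \dots, \Tor_m$ for two cyclic modules (Theorem \ref{thm4.2}).
Finally, a proper subset of the positive integers is the set of
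degrees in which $\Tor$ vanishes, for some pair of modules, if and
only if it differs in finitely many elements from the empty set, the
set of even numbers or the set of odd numbers (Corollary
\ref{cor4.3}).

The proofs use the modules $K_{\eta}$ by which complexity is reduced
in \cite{Bergh}. When $\eta$ has even degree, and the module one
starts from has finite projective dimension on the punctured spectrum,
the module $K_{\eta}$ is isomorphic in the singularity category to a
module of finite length. This is an instance of Thomason's criterion
from \cite{Thomason}, and it allows us to lower the dimension of the
ring without closing any gaps in homology. It is similar in spirit to
the way Roberts and Srinivas used $K$-theory in \cite{RobertsSrinivas}
to explain the example in \cite{DHM} (see also
\cite[Appendix A]{Ma}).

\section{Stably finite length}

All rings are commutative and Noetherian. Modules are finitely
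generated unless otherwise indicated, and $\ell$ denotes length.
Complexes are indexed homologically, so that $U[1]_i=U_{i-1}$, and
$K(\mathbf{z};U)$ is the Koszul complex of a sequence $\mathbf{z}$
with coefficients in $U$. The complexity $\cx N$ of a module over a
local ring is the least $t \geq 0$ such that its $i$'th Betti number
is $O(i^{t-1})$. We write MCM for maximal Cohen-Macaulay.

In this section $(A, \m)$ is a Gorenstein local ring of dimension $D$.
The \emph{singularity category} $\Dsg(A)$ is the Verdier quotient of
the bounded derived category $\Db(A)$ by the perfect complexes. The
facts in this paragraph are due to Buchweitz, see \cite[Chapters
4--6]{Buchweitz}. The category $\Dsg(A)$ is equivalent to the stable
category of MCM modules, and $U \mapsto U^{\dagger}= \RHom_A(U,A)$
induces a duality on it. Every $U \in \Db(A)$ has a \emph{complete
resolution} $T$, that is, an acyclic complex of finitely generated
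free modules which agrees in high degrees with a free resolution of
$U$. The \emph{Tate homology} of $U$ and $V \in \Db(A)$ is
$$\TTor^A_i(U,V) = \Ho_i(T \otimes_A V) \simeq
\Hom_{\Dsg(A)}(U^{\dagger},V[-i-1]).$$
Hence it is symmetric in $U$ and $V$, and depends only on their
isomorphism classes in $\Dsg(A)$. For two modules, one of which is
MCM, it agrees with $\Tor^A_i(U,V)$ when $i \geq 1$.

We record two further standard properties.

\begin{lemma}\label{lem2.1}
Let $U \in \Db(A)$ have complete resolution $T$.
\begin{enumerate}
\item[(i)] If $A \to R$ is a homomorphism of Gorenstein local rings of
finite flat dimension, and $V$ is an $R$-module, then
$\TTor^R_i(U \Lotimes_A R,V) \simeq \Ho_i(T \otimes_A V)$ for all $i$.
\item[(ii)] For every $V \in \Db(A)$ and every $i$ there is an exact
sequence
$$\Ext_A^{-i-1}(U^{\dagger},V) \to \TTor^A_i(U,V) \to \Tor^A_i(U,V)
\to \Ext_A^{-i}(U^{\dagger},V).$$
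\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since the flat dimension is finite, the complex $T \otimes_A R$ is
acyclic. It is therefore a complete resolution of $U \Lotimes_A R$.

(ii) Let $P$ and $P'$ be minimal free resolutions of $U$ and
$U^{\dagger}$. Biduality gives a quasi-isomorphism
$P \to \Hom_A(P',A)$, whose target is zero in high degrees. Its cone,
shifted by $-1$, is thus a complete resolution of $U$. Tensor with $V$
and take the long exact homology sequence.
\end{proof}

\begin{definition}\label{def2.2}
An object of $\Dsg(A)$ has \emph{stably finite length} if it is
isomorphic in $\Dsg(A)$ to a module of finite length. We denote the
full subcategory of such objects by $\F_A$.
\end{definition}

This subcategory need not be closed under direct summands, but it is
closed under cones. The following lemma is essentially known (compare
\cite{Orlov} for the first two parts and \cite{Smoke} for the idea
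behind the third).

\begin{lemma}\label{lem2.3}
\begin{enumerate}
\item[(i)] Every complex in $\Db(A)$ whose homology has finite length
belongs to $\F_A$.
\item[(ii)] The subcategory $\F_A$ is triangulated.
\item[(iii)] If $D \geq 2$, then every object of $\F_A$ is isomorphic
to a cyclic module of finite length.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The minimal injective resolution of such a complex $U$ consists of
$\m$-torsion modules. Truncating it, and then passing to a
quasi-isomorphic subcomplex of finitely generated modules, we may
suppose that $U$ is a bounded complex of modules of finite length. It
is then a complex over $\bar{A}=A/(\mathbf{z})$ for some system of
parameters $\mathbf{z}$. The ring $\bar{A}$ is Artinian and
Gorenstein, so $U$ is isomorphic in $\Dsg(\bar{A})$ to a module of
finite length. Perfect complexes over $\bar{A}$ are perfect over $A$,
hence the isomorphism persists in $\Dsg(A)$.

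(ii) Closure under shifts follows from (i). Let $\varphi \colon U \to
V$ be a morphism in $\Dsg(A)$ between modules of finite length, and
write $\varphi = g s^{-1}$, where $g \colon U' \to V$ is a morphism
and
$$U' \xrightarrow{s} U \xrightarrow{\alpha} P \to U'[1]$$
is a triangle in $\Db(A)$ with $P$ perfect. Choose a system of
parameters $\mathbf{z}=z_1, \dots, z_D$ annihilating $U$. As
$z_1 \alpha =0$, the map $\alpha$ factors through $K(z_1;P)[-1]$.
Repeating this with the other parameters, we see that $\alpha$ factors
through a map $\alpha' \colon U \to P'$, where
$P'=K(\mathbf{z};P)[-D]$ is perfect with homology of finite length.
Complete $\alpha'$ to a triangle
$$U'' \xrightarrow{s'} U \xrightarrow{\alpha'} P' \to U''[1].$$
Then $\alpha s'=0$, so $s'=st$ for some $t \colon U'' \to U'$. The map
$s'$ is invertible in $\Dsg(A)$, and $\varphi s' = gt$. Consequently
the cone of $\varphi$ is isomorphic to that of $gt \colon U'' \to V$.
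The latter has homology of finite length, and (i) applies.

(iii) Let $W$ be a module of finite length with generators
$w_1, \dots, w_{\mu}$, where $\mu \geq 2$, and let $\mathbf{z}$ be a
system of parameters annihilating it. Since
$(\mathbf{z})/(\mathbf{z})^2$ is free over $A/(\mathbf{z})$, there is
a map $(\mathbf{z}) \to W$ with $z_1 \mapsto w_1$ and
$z_2 \mapsto w_2$. Its pushout with $(\mathbf{z}) \hookrightarrow A$
gives an exact sequence
$$0 \to W \to W' \to A/(\mathbf{z}) \to 0.$$
The module $W'$ has finite length and is isomorphic to $W$ in
$\Dsg(A)$. It is generated by $w_3, \dots, w_{\mu}$ and the image of
$1 \in A$, so the claim follows by induction on $\mu$.
\end{proof}

The next result supplies objects of $\F_A$. Its first step, that the
object in question is a direct summand of one in $\F_A$, appears in
various forms in \cite{Schoutens}, \cite{Takahashi} and \cite{Orlov}.
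The rest is the special case we need of
\cite[Theorem 2.1]{Thomason}. If $X$ is a module and $\eta$ is a
self-extension of positive degree, then the cone of $\eta$ is, up to
shift, the module $K_{\eta}$ from \cite[Section 2]{Bergh}.

\begin{proposition}\label{prop2.4}
Let $X \in \Db(A)$ be such that $X_{\pr}$ is perfect for every prime
ideal $\pr \neq \m$. If $t>0$ is even, then the cone of every morphism
$\eta \colon X \to X[t]$ in $\Dsg(A)$ has stably finite length.
\end{proposition}

\begin{proof}
The object $X$ is isomorphic in $\Dsg(A)$ to a MCM module which is
locally free on the punctured spectrum. Its endomorphism ring in
$\Dsg(A)$ therefore has finite length, and is annihilated by a system
of parameters $\mathbf{z}$. Thus $K(z_1;X) \simeq X \oplus X[1]$ in
$\Dsg(A)$, and the remaining parameters act as zero on this object.
Continuing, we find that $K(\mathbf{z};X) \simeq X \oplus X'$ for some
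$X'$. This object lies in $\F_A$ by Lemma \ref{lem2.3}(i). By Lemma
\ref{lem2.3}(ii), so does the cone of its endomorphism
$0 \oplus 1_{X'}$, which is $X \oplus X[1]$.

The morphism $X[j] \oplus X[j+1] \to X \oplus X[j]$ which is the
identity on $X[j]$ and zero elsewhere has cone $X \oplus X[j+2]$. By
induction, then, $X \oplus X[j]$ lies in $\F_A$ for every odd $j>0$.
Hence both the source and the target of
$$\eta \oplus 1 \colon X \oplus X[1] \to X[t] \oplus X[1]$$
belong to $\F_A$, and this morphism has the same cone as $\eta$.
\end{proof}

Reducing two MCM modules modulo a regular element will in general
shorten a gap in their Tate homology. When one of the objects has
stably finite length, only the other one has to be reduced, and
nothing is lost. We use generic parameters in order to control the
singularities of the quotient ring.

\begin{proposition}\label{prop2.5}
Suppose $A$ is a complete intersection which is regular outside
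$V(\bz)$ for a proper ideal $\bz$, and let
$0 \leq d \leq D- \dim A/ \bz$. Let $U \in \F_A$, and let $Y$ be an
$A$-module. Then there exist a local $A$-algebra $R$, which is a
complete intersection of dimension $d$ and regular on the punctured
spectrum, and MCM $R$-modules $M$ and $N$, such that
$\cx_R N = \cx_A Y$ and
$$\ell \left( \TTor^R_i(M,N) \right) =
\ell \left( \TTor^A_i(U,Y) \right)$$
for all $i \in \mathbb{Z}$. In addition, the following can be
arranged.
\begin{enumerate}
\item[(i)] If $d \geq 1$ and $A$ is a domain, then $R$ is a domain.
\item[(ii)] If $d=0$, $D \geq 2$ and $Y$ is cyclic and MCM, then $M$
and $N$ are cyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a module $W$ of finite length isomorphic to $U$ in $\Dsg(A)$,
and let $g_1, \dots, g_s$ generate a power $\m^e$, with $e \geq 2$,
which annihilates $W$. Put $r=D-d$, take indeterminates
$\mathbf{t}=(t_{ij})$ for $1 \leq i \leq r$ and $1 \leq j \leq s$, and
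define
$$A' = A[\mathbf{t}]_{\m A[\mathbf{t}]}, \qquad
u_i = \sum_{j=1}^s t_{ij}g_j, \qquad R=A'/(u_1, \dots, u_r).$$
The map $A \to A'$ is flat and its closed fiber is a field, so $A'$ is
a complete intersection of dimension $D$. The maximal ideal of $R$ is
$\m R$.

We claim that
\begin{equation*}\label{dim}
\dim R/ \mathfrak{c}R = \max \{ \dim A/ \mathfrak{c} -r, 0 \}
\tag{$*$}
\end{equation*}
for every proper ideal $\mathfrak{c}$ of $A$. The ring $R$ can be
built by adjoining one row of $\mathbf{t}$ at a time, so it suffices
to treat the case $r=1$. The minimal primes of $A'/ \mathfrak{c}A'$
are extended from those of $A/ \mathfrak{c}$. If
$\dim A/ \mathfrak{c}>0$, then none of the latter contains all the
$g_j$, so none of the former contains $u_1$, and the dimension drops
by one. This proves the claim. Taking $\mathfrak{c}=0$, we see that
$u_1, \dots, u_r$ is a regular sequence. Thus $R$ is a complete
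intersection of dimension $d$, and has finite flat dimension over $A$.

Let $\qr$ be a nonmaximal prime ideal of $R$, and $\pr$ its
contraction to $A$. Then $\pr \neq \m$, so $g_j \notin \pr$ for some
$j$. Once $g_j$ is inverted, the equations $u_i=0$ can be solved for
the $t_{ij}$. Hence $R_{g_j}$ is a localization of a polynomial ring
over $A_{g_j}$, and $R_{\qr}$ is a localization of a polynomial ring
over $A_{\pr}$. By \eqref{dim} the ring $R/ \bz R$ is Artinian, so
$\pr$ does not contain $\bz$. Therefore $A_{\pr}$ and $R_{\qr}$ are
regular.

Suppose $d \geq 1$ and $A$ is a domain, and choose $j$ with
$g_j \neq 0$. If $\qr$ is a minimal prime of $R$, then the flatness of
$A_{\pr} \to R_{\qr}$ gives $\pr =0$. As $R$ is Cohen-Macaulay, it
follows that $g_j$ is regular on $R$. Thus $R$ embeds in the domain
$R_{g_j}$, which proves (i).

Finally, let $Y'$ be a MCM module isomorphic to $Y$ in $\Dsg(A)$, with
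complete resolution $T$, and put $N=Y' \otimes_A R$. The sequence
$u_1, \dots, u_r$ is regular on $Y' \otimes_A A'$. Hence
$N \simeq Y' \Lotimes_A R$ is a MCM $R$-module with the same Betti
numbers as $Y'$, and $\cx_R N = \cx_A Y$. The module
$W'=W \otimes_A A'$ is annihilated by the $u_i$, so it is an
$R$-module. Let $M$ be a MCM module isomorphic to it in $\Dsg(R)$.
Symmetry and Lemma \ref{lem2.1}(i) give
$$\TTor^R_i(M,N) \simeq \TTor^R_i(N,W') \simeq
\Ho_i(T \otimes_A W') \simeq \TTor^A_i(U,Y) \otimes_A A',$$
and the equality of lengths follows. In the situation of (ii) we take
$Y'=Y$ and $M=W'$, with $W$ cyclic as in Lemma \ref{lem2.3}(iii).
\end{proof}

\begin{remark}
When $d=0$ there is no need to enlarge the residue field. The last
paragraph of the proof applies with $A'=A$ and any system of
parameters $u_1, \dots, u_D$ annihilating $W$.
\end{remark}

\section{Two linear subspaces}

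We now describe the rings and complexes to which the above will be
applied. The modules $X$ and $Y$ below are two complementary linear
subspaces, as in the examples mentioned in the introduction. The
equations are chosen so that one of the subspaces meets the singular
locus only at the origin.

\begin{assumption}
We fix a field $k$ and integers $c \geq 1$ and $d \geq 0$, and put
$n=c+1$ if $d=0$ and $n=c+d+2$ if $d \geq 1$. Let $\mathbf{x}=(x_j)$
and $\mathbf{y}=(y_{ij})$ be indeterminates, where $0 \leq i \leq c$
and $1 \leq j \leq n$, and let $Q$ be the localization of
$k[\mathbf{x}, \mathbf{y}]$ at the origin. We write
$f_i = \sum_{j=1}^n y_{ij}x_j$ and
$$B=Q/(f_1, \dots, f_c), \qquad A=B/(f_0), \qquad
X=Q/(\mathbf{y}), \qquad Y=Q/(\mathbf{x}).$$
\end{assumption}

Modulo the variables $y_{ij}$ with $j \neq i+1$, the elements
$f_0, \dots, f_c$ become monomials in disjoint sets of variables.
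Hence they form a regular sequence, and $A$ and $B$ are complete
intersections. Both $X$ and $Y$ are $A$-modules, and
$$\dim A - \dim Y = n-c-1, \qquad \dim B - \dim Y = n-c.$$
After inverting $x_j$, we can solve the equations $f_i=0$ for the
$y_{ij}$, so $A$ is regular outside $V(\mathbf{x})$. This has two
consequences. First, the support of $X$ meets $V(\mathbf{x})$ only in
the closed point, so $X$ has finite projective dimension at every
nonmaximal prime of $A$. Secondly, if $d \geq 1$ then $A$ is regular
in codimension one, and is therefore a normal domain. If $d=0$, then
$Y$ is a MCM $A$-module.

The modules and complexes in the next two lemmas are localizations of
graded ones, all the variables having degree one. The $\Tor$ modules
in question are supported at the origin, and so they inherit a
grading, which we call the \emph{internal} grading.

\begin{lemma}\label{lem3.1}
\begin{enumerate}
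\item[(i)] The module $\Tor^B_i(X,Y)$ is zero for odd $i$. For
$j \geq 0$, the module $\Tor^B_{2j}(X,Y)$ has length
$\binom{j+c-1}{c-1}$ and is concentrated in internal degree $2j$.
\item[(ii)] $\cx_A Y=c+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $e_1, \dots, e_n$ be the standard basis in degree one of
$K(\mathbf{x};B)$. By \cite[Theorem 4]{Tate}, we obtain a free
resolution $F$ of $Y$ over $B$ by adjoining to $K(\mathbf{x};B)$
divided power variables of degree two which kill the cycles
$\sum_j y_{ij}e_j$ for $1 \leq i \leq c$. These variables also have
internal degree two. Filter $F$ by the degree in the new variables.
The $j$'th subquotient is a sum of $\binom{j+c-1}{c-1}$ copies of
$K(\mathbf{x};B)$, with both the homological and the internal degrees
raised by $2j$. Since $K(\mathbf{x};X)$ is a resolution of $k$, the
subquotients of $F \otimes_B X$ have homology only in even degrees.
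All the connecting maps therefore vanish, and the claim follows.

(ii) The corresponding resolution over $A$ has $c+1$ divided power
variables, and it is minimal. Thus the Poincar\'e series of $Y$ over
$A$ is $(1+t)^n/(1-t^2)^{c+1}$.
\end{proof}

In order to place homology in a single prescribed degree, we truncate
a Koszul complex. Put $K=K(\mathbf{y};B)$. Since the $f_i$ annihilate
$X$, we have
$$\Ho_q(K) \simeq \Tor_q^Q(X,B) \simeq
\Ho_q \left( K(f_1, \dots, f_c;X) \right),$$
which is a sum of $\binom{c}{q}$ copies of $X$ generated in internal
degree $2q$. For $p \geq 0$ we let $Z_p = \tau_{\leq p}K$ be the
truncation which has the same homology as $K$ in degrees at most $p$,
and none in higher degrees.

\begin{lemma}\label{lem3.2}
We have $\Tor^B_0(Z_p,Y) \simeq k$. If $i \neq 0$ and
$\Tor^B_i(Z_p,Y) \neq 0$, then $i \geq p+2$ and $i-p$ is even.
\end{lemma}

\begin{proof}
The modules vanish for $i<0$, and
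$\Tor^B_0(Z_p,Y) \simeq X \otimes_B Y \simeq k$. Suppose $i>0$ and
that $\Tor^B_i(Z_p,Y)$ is nonzero in internal degree $w$. The complex
$Z_p$ is built by triangles from the complexes $\Ho_q(K)[q]$ with
$q \leq p$. By Lemma \ref{lem3.1}(i) there are therefore integers
$j \geq 0$ and $q \leq p$ with $i=2j+q$ and $w=2j+2q$. In particular
$w$ is even and $w-i \leq p$.

On the other hand, the complex $K \otimes_B Y=K(\mathbf{y};Y)$ is a
resolution of $k$. The triangle
$$\tau_{>p}K \to K \to Z_p \to (\tau_{>p}K)[1]$$
then shows that $\Tor^B_i(Z_p,Y)$ embeds in
$\Tor^B_{i-1}(\tau_{>p}K,Y)$. Arguing as above, we find $j' \geq 0$
and $q' \geq p+1$ with $i-1=2j'+q'$ and $w=2j'+2q'$. Thus $i \geq p+2$
and $w-i=q'-1 \geq p$. It follows that $i=w-p$, which has the same
parity as $p$.
\end{proof}

The extra equation $f_0$ is what allows us to carry these computations
down to dimension $d$. It is convenient to have a name for the
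outcome.

\begin{definition}\label{def3.3}
A \emph{model of dimension $d$} is a triple $(R,M,N)$, where $R$ is a
local complete intersection of dimension $d$ containing $k$, and $M$
and $N$ are MCM $R$-modules, such that:
\begin{enumerate}
\item[(i)] if $d=0$, then $M$ and $N$ are cyclic;
\item[(ii)] if $d \geq 1$, then $R$ is a domain with an isolated
singularity.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop3.4}
Let $Z \in \Db(B)$ be a complex whose homology modules are direct sums
of copies of $X$, and suppose $\Ho_q(Z)=0$ for $q>s$. Then there
exists a model $(R,M,N)$ of dimension $d$ such that $\cx N=c+1$ and
$$\ell \left( \TTor^R_i(M,N) \right) \leq
\ell \left( \Tor^B_i(Z,Y) \right)$$
for $i \geq s-c$, with equality for $i>s-c$.
\end{proposition}

\begin{proof}
The element $f_0$ is regular on $B$ and annihilates $X$. Hence the
complex $X \Lotimes_B A$ has homology $X$ in degrees $0$ and $1$ and
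no other homology, and there is a triangle
$$X[1] \to X \Lotimes_B A \to X \xrightarrow{\eta} X[2]$$
in $\Db(A)$. Proposition \ref{prop2.4} shows that $X \Lotimes_B A$
belongs to $\F_A$. Since $Z$ is built by triangles from shifts of $X$,
Lemma \ref{lem2.3}(ii) shows that $U=Z \Lotimes_B A$ also belongs to
$\F_A$.

Apply Proposition \ref{prop2.5} to $U$ and $Y$, with
$\bz =(\mathbf{x})$. This is possible because $d \leq n-c-1$, and it
gives a model $(R,M,N)$ of dimension $d$. We have $\cx N=c+1$ by Lemma
\ref{lem3.1}(ii), while Lemma \ref{lem2.1}(i), applied to $B \to A$,
gives
$$\ell \left( \TTor^R_i(M,N) \right) =
\ell \left( \TTor^A_i(U,Y) \right) =
\ell \left( \TTor^B_i(Z,Y) \right)$$
for all $i$.

It remains to compare Tate homology with ordinary homology over $B$.
The ring $Y$ is a Gorenstein quotient of $B$ of codimension $n-c$, so
$Y^{\dagger}= \RHom_B(Y,B)$ is isomorphic to $Y[c-n]$. The sequence
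$\mathbf{x}$ annihilates $Y$ and is regular on $X$, hence
$\Ext_B^j(Y,X)=0$ for $j<n$. Consequently
$$\Ext_B^j(Y^{\dagger},X[q]) \simeq \Ext_B^{j+q+n-c}(Y,X)=0$$
whenever $j+q<c$, and so $\Ext_B^j(Y^{\dagger},Z)=0$ for $j<c-s$. By
Lemma \ref{lem2.1}(ii), the map $\TTor^B_i(Y,Z) \to \Tor^B_i(Y,Z)$ is
injective for $i \geq s-c$ and bijective for $i>s-c$.
\end{proof}

\section{Vanishing results}

In this section the field $k$ and the dimension $d \geq 0$ are
arbitrary. Recall that in a model, Tate homology and ordinary homology
agree in positive degrees.

For $d=0$, the first result shows that the vanishing interval of
length $\cx N$ from \cite{BerghJorgensen} is the shortest possible.

\begin{theorem}\label{thm4.1}
For every $c \geq 1$ there exists a model $(R,M,N)$ of dimension $d$
such that $\cx N=c+1$ and, for $i \geq 1$,
$$\ell \left( \Tor^R_i(M,N) \right) =
\begin{cases}
\binom{j+c-1}{c-1} & \text{if } i=c+1+2j \text{ with } j \geq 0, \\
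0 & \text{otherwise.}
\end{cases}$$
In particular $\Tor^R_i(M,N)$ vanishes for $1 \leq i \leq \cx N-1$,
but not for $i= \cx N$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop3.4} with $Z=X[c+1]$ and $s=c+1$, and use
Lemma \ref{lem3.1}(i). For $i \geq 2$ the proposition gives an
equality of lengths. For $i=1$ it gives an upper bound, and this bound
is zero.
\end{proof}

\begin{example}
Take $c=1$ and $d=0$. Then $A$ is the localization at the origin of
$$k[x_1,x_2,y_{01},y_{02},y_{11},y_{12}]/
(y_{01}x_1+y_{02}x_2, \; y_{11}x_1+y_{12}x_2).$$
By the remark after Proposition \ref{prop2.5}, we may take for $R$ the
quotient of $A$ by any system of parameters in a sufficiently high
power of the maximal ideal. This is an Artinian complete intersection
of embedding dimension six. It has an ideal $I$ such that, with
$J=(x_1,x_2)$ and $i \geq 1$,
$$\Tor^R_i(R/I,R/J) \simeq
\begin{cases}
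0 & \text{for $i$ odd,} \\
k & \text{for $i$ even.}
\end{cases}$$

This behavior is impossible for graded modules $M$ and $N$ over a
positively graded Artinian $k$-algebra $R$. For such modules, writing
$H$ for Hilbert series, the rational function $H_MH_N/H_R$ would equal
$\sum_j H_{\Tor_{2j}(M,N)}$. This series would have nonnegative
integer coefficients, infinitely many of them nonzero, and hence a
pole on the positive real axis. But $H_R$ has no zero there.
\end{example}

We now come to the main result. It shows that, once the complexity is
allowed to grow, there are no restrictions on the homology in any
finite range of degrees.

\begin{theorem}\label{thm4.2}
Let $l \leq m$ be integers, and let $a_l, \dots, a_m$ be nonnegative
integers. Let $E$ be the set of even integers, the set of odd
integers, or $\mathbb{Z}$. Then there exists a model $(R,M,N)$ of
dimension $d$ with the following properties.
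\begin{enumerate}
\item[(i)] For $l \leq i \leq m$, the module $\TTor^R_i(M,N)$ has
length $a_i$.
\item[(ii)] For $i>m$, the module $\TTor^R_i(M,N)$ is nonzero if and
only if $i \in E$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the rings of the previous section with $c=2(m-l)+3$. For each
$l \leq j \leq m$, choose $p_j \in \{ m-l, m-l+1 \}$ such that
$j+p_j \in E$, and put
$$Z = \bigoplus_{j=l}^m \left( Z_{p_j}[j] \right)^{a_j} \oplus
\bigoplus_{t \in E \cap \{ m+1,m+2 \}} X[t].$$
The homology modules of $Z$ are sums of copies of $X$, and they vanish
in degrees above $s=2m-l+2$. Since $s-c=l-1$, Proposition
\ref{prop3.4} gives a model in which $\TTor^R_i(M,N)$ has the same
length as $\Tor^B_i(Z,Y)$ for all $i \geq l$.

By Lemma \ref{lem3.2}, the summand $Z_{p_j}[j]$ contributes a module
of length one in degree $j$. Its other contributions lie in degrees
$i \geq j+p_j+2>m$ having the parity of $j+p_j$, and these degrees
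belong to $E$. By Lemma \ref{lem3.1}(i), the summand $X[t]$
contributes precisely in the degrees $t,t+2,t+4, \dots$. As $t$ runs
through $E \cap \{ m+1,m+2 \}$, these are all the elements of $E$
greater than $m$. This proves both (i) and (ii).
\end{proof}

Together with the known restrictions, the theorem gives a complete
description of the vanishing patterns in dimension zero.

\begin{corollary}\label{cor4.3}
For a set $\Sigma$ of positive integers, the following conditions are
equivalent.
\begin{enumerate}
\item[(i)] There are modules $M$ and $N$ over an Artinian local
complete intersection $R$ such that
$\Sigma = \{ i \geq 1 \mid \Tor^R_i(M,N)=0 \}$.
\item[(ii)] There are modules $M$ and $N$ over an Artinian local
complete intersection $R$ such that
$\Sigma = \{ i \geq 1 \mid \Ext_R^i(M,N)=0 \}$.
\item[(iii)] Either $\Sigma$ consists of all the positive integers, or
it differs in finitely many elements from the empty set, the set of
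even positive integers, or the set of odd positive integers.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two conditions are equivalent by Matlis duality.

Suppose (ii) holds. By \cite{Gulliksen}, the graded module
$\Ext_R^*(M,N)$ is finitely generated over a polynomial ring over $R$
whose variables have degree two. Hence $i \in \Sigma$ implies
$i+2 \in \Sigma$ when $i$ is large. In each parity, therefore,
$\Sigma$ contains either finitely many integers or all but finitely
many. If the latter happens in both parities, then $\Sigma$ contains
every positive integer by \cite[Theorem 4.7]{AvramovBuchweitz} (or
\cite[Theorem 3.1]{Bergh}), since $R$ has depth zero. This gives
(iii).

Suppose (iii) holds. If $\Sigma$ consists of all the positive
integers, take $M$ to be free. Otherwise there are an integer
$m \geq 1$ and a set $E$ as in Theorem \ref{thm4.2}, such that an
integer $i>m$ lies in $\Sigma$ precisely when it does not lie in $E$.
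Apply the theorem with $d=0$ and $l=1$, taking $a_i=0$ for
$i \in \Sigma$ and $a_i=1$ otherwise. This gives (i).
\end{proof}

Prescribing the Tate homology in nonpositive degrees gives control
over the depth of the tensor product. This answers the question from
the introduction about extending the theorem of Huneke and Wiegand.

\begin{corollary}\label{cor4.4}
For every $d \geq 1$ there exist a local complete intersection domain
$R$ of dimension $d$ with an isolated singularity, and MCM $R$-modules
$M$ and $N$, such that $M \otimes_R N$ is MCM and
$\Tor^R_i(M,N) \neq 0$ for every $i \geq 1$. In particular, over a
one-dimensional complete intersection domain, two torsion-free modules
with a torsion-free tensor product need not be $\Tor$-independent.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm4.2} with $l=1-d$, $m=0$, $E= \mathbb{Z}$ and
all the $a_i$ equal to zero. Then $\Tor^R_i(M,N) \neq 0$ for
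$i \geq 1$. Let $T$ be a complete resolution of $M$ in which $M$ is
the cokernel of $T_1 \to T_0$. The complex $T \otimes_R N$ is exact in
degrees $1-d, \dots, 0$, so the sequence
$$0 \to M \otimes_R N \to T_{-1} \otimes_R N \to \cdots \to
T_{-d} \otimes_R N$$
is exact. Its last $d$ terms are MCM, hence $M \otimes_R N$ has depth
$d$ by the depth lemma.
\end{proof}

In all the examples above infinitely many $\Tor$ modules are nonzero.
They therefore do not decide the rigidity question for modules of
finite projective dimension which is discussed at the end of
\cite[Section 3]{Bergh}. Nor does the construction make $N$ the dual
of $M$. The conjecture of Huneke and Wiegand on torsion in
$M \otimes_R \Hom_R(M,R)$ was recently disproved for Gorenstein
domains in \cite{CGI} and \cite{Pham}. For complete intersections,
Corollary \ref{cor4.4} does not settle the conjecture, but it shows
that the general $\Tor$-independence statement from which one might
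hope to deduce it is false.

\end{document}
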